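\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exas}[thm]{Examples}

\newcommand{\thmitem}{\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}}
\newcommand{\dfn}[1]{{\bfseries\itshape #1\/}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pw}{\mathbb{P}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\eff}{\mathit{Eff}}
\newcommand{\ass}{\mathit{Asm}}
\newcommand{\pass}{\mathit{PAsm}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\TCT}{\mathsf{TCT}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\id}{\mathrm{id}}
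\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lpc}{\le_{\mathrm{pc}}}
\newcommand{\ple}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[The Extent of Church's Thesis]
{The Extent of Church's Thesis in Elementary Quotient Completions
of Partitioned Assemblies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective topos and the quasitopos of assemblies are the elementary
quotient completions of two doctrines on partitioned assemblies. Church's
Thesis holds in the first and fails in the second. We consider all the weak
hyperdoctrines on partitioned assemblies with full weak comprehensions and
comprehensive diagonals, and we determine exactly which families of sets of
numbers occur as the family of domains on which the completion validates
Church's Thesis with parameters. Except for the effective topos, the family is
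always countable. The countable families which occur and contain $\N$ are
precisely the countable ideals for partial conjunctive reducibility, and each
belongs to continuum many inequivalent quasitoposes. We also show that the two
original doctrines are the only ones onto which the reflection of variations
preserves implication.
\end{abstract}

\maketitle

\section*{Introduction}

In Hyland's effective topos $\eff$ \cite{Hyland} every total relation on the
natural numbers contains a recursive function, and the same is true of
relations which are total on an arbitrary $\neg\neg$-closed set of numbers.
In the logic of the strong subobjects of the full subcategory $\ass$ of
assemblies this fails, although every arrow on the natural numbers is still
recursive.

Maietti, Pasquali and Rosolini \cite{MPR} traced the difference to two
doctrines on the category $\pass$ of partitioned assemblies. The subobjects in
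$\eff$ form the elementary quotient completion \cite{MR} of the doctrine $\Psi$
of variations, and the strong subobjects in $\ass$ form that of the doctrine
$\pw\Gamma$ of subsets \cite[Theorem~4.3]{MPR}. They deduced that both
completions satisfy the Type-theoretic Church's Thesis $(\TCT)$, and that the
first satisfies Church's Thesis $(\CT)$ and extends Kleene's realizability.
Their proof of $(\CT)$ rests on the Rule of Choice, which is peculiar to
$\Psi$.

These two doctrines are the ends of a large range. Call a doctrine on $\pass$
\emph{comprehensive} if it is a weak hyperdoctrine with full weak
comprehensions and comprehensive diagonals. For $D\subseteq\N$ let $\CT(D)$ be
Church's Thesis, with parameters, for relations which are total on $D$. The
\emph{spectrum} of a doctrine is the family of the sets $D$ such that $\CT(D)$
holds in its elementary quotient completion. It consists of all sets in the
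case of $\eff$, and of the finite sets in the case of $\ass$. In this paper we
find all the spectra of comprehensive doctrines. Writing $\cont=2^{\aleph_0}$,
we prove the following.
\begin{enumerate}
\item The only completion with an uncountable spectrum is $\eff$. A countable
family is a spectrum if and only if it contains $\emptyset$ and $\{0,1\}$ and
is closed under retracts and under recursively presented well-founded trees
(Theorem~\ref{main}).
\item The countable spectra which contain $\N$ are exactly the countable ideals
for partial conjunctive reducibility. Each is the spectrum of exactly $\cont$
inequivalent quasitoposes, and it determines all the partitioned assemblies on
which the Axiom of Choice holds (Theorem~\ref{main} and
Corollary~\ref{allchoice}).
\item Every completion satisfies $(\TCT)$. Exactly $2^\cont$ of them satisfy
the parameter-free schema $(\CT)$ of \cite{MPR}, and exactly $\cont$ satisfy
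$\CT(\N)$. Among the latter, $\cont$ extend Kleene's realizability
(Theorem~\ref{count} and Corollary~\ref{manykleene}).
\item The reflection of $\Psi$ onto a comprehensive doctrine preserves
implication if and only if the completion is $\eff$ or $\ass$
(Theorem~\ref{two}).
\end{enumerate}

Later work on the theorem of \cite{MPR} has concerned its categorical side.
Dagnino and Pasquali extend the description of $\ass$ to partial applicative
structures \cite[Example~3.9]{DP}, and \cite{MPRq} characterizes the
completions which are quasitoposes. The correspondence between doctrines and
local operators which we use as a starting point is in substance contained in
\cite{Menni} and \cite[\S4]{MPRq}.

Through that correspondence our results are also about the subtoposes of
$\eff$, studied in \cite{Pitts,LvO,KiharaLT,KiharaO}. The closest work there is
by Kihara and Ng \cite{KN}, whose quasiminimal partial oracles give proper
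subtoposes with no new total functions. From them we borrow the device of
placing oracles at addresses which no program can find. They announce a sequel
on Church's Thesis in subtoposes of $\eff$, which we have not seen. We
therefore claim no priority for the bare existence of a proper subtopos
satisfying Church's Thesis, nor for separating it from its extended form; over
Heyting Arithmetic that separation is classical, see \cite{Troelstra}. Our
contribution is the classification.

Section~\ref{rcp} describes the comprehensive doctrines and their completions.
Section~\ref{chp} gives a criterion for choice and for Church's Thesis. In
section~\ref{cls} we find the conditions which a spectrum must satisfy, and in
section~\ref{pre} we show that they suffice. Section~\ref{kri} deals with
Kleene's realizability and with implication.

\section{Doctrines on partitioned assemblies: a brief recap}\label{rcp}

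We work in ZFC and follow the terminology of \cite{MPR}. A \dfn{weak
hyperdoctrine} $P$ interprets many-sorted intuitionistic first order logic with
equality over a weakly cartesian closed category. A \dfn{weak comprehension} of
$\alpha\in P(A)$ is an arrow into $A$ along which $\alpha$ becomes true, and
through which every other such arrow factors. Comprehensions are \dfn{full} if
$\alpha\le\beta$ whenever that of $\alpha$ factors through that of $\beta$.
Diagonals are \dfn{comprehensive} if provably equal arrows are equal.

The base $\Q_P$ of the \dfn{elementary quotient completion} $\widehat P$ has as
objects the pairs $(A,\rho)$, with $\rho$ a $P$-equivalence relation on $A$.
Its arrows are the relation-preserving arrows, identified when they are
pointwise related. The fibre $\widehat P(A,\rho)$ consists of the
$\rho$-invariant elements of $P(A)$. Connectives and quantifiers are computed
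as in $P$, and the equality on $(A,\rho)$ is $\rho$.

We write $e\cdot x$ for the value at $x$ of the $e$-th partial recursive
function; an assertion $e\cdot x\in p$ includes that the value is defined. The
index $\lambda x.t$ is given by the $s$-$m$-$n$ theorem, so it is always
defined and is recursive in the other variables of $t$. We fix a recursive
bijective pairing $\ple{n,m}$ with projections $(k)_0,(k)_1$, and we identify
finite sequences with their codes. For $p,p',D\subseteq\N$ and
$q\colon D\to\pw\N$ put
\begin{gather*}
p\wedge p'=\{\ple{n,m}\mid n\in p,\ m\in p'\},\qquad
p\Rightarrow p'=\{e\mid e\cdot n\in p'\text{ for all }n\in p\},\\
\Pi_Dq=\{e\mid e\cdot x\in q(x)\text{ for all }x\in D\}.
\end{gather*}

A \dfn{partitioned assembly} $A=(X,\tau)$ is a set with a function
$\tau\colon X\to\N$. An arrow $(X,\tau)\to(X',\tau')$ is a function $f$ tracked
by some number $t$, that is, $t\cdot\tau(x)=\tau'(f(x))$ for all $x$. The pairs
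$(f,t)$, with the second projection, form a weak exponential $W$. A set
$D\subseteq\N$ is regarded as a partitioned assembly by means of its inclusion,
and $\nabla X$ is $X$ with the constant function $0$.

The fibre $\Psi(A)$ of the doctrine of \dfn{variations} is the poset reflection
of $\pass/A$. Send an arrow $f\colon(X',\tau')\to A$ to the function
$x\mapsto\tau'(f^{-1}(x))$. This identifies $\Psi(A)$ with the poset reflection
of the functions $\phi\colon X\to\pw\N$, where
\[\phi\le\psi\quad\text{if and only if}\quad
\bigcap_{x\in X}\bigl((\{\tau(x)\}\wedge\phi(x))\Rightarrow\psi(x)\bigr)
\ne\emptyset.\]
The connectives are computed pointwise, and for $\phi\in\Psi(A\times C)$ the
quantifiers are
\[\Sigma_A\phi(c)=\bigcup_{x\in X}\{\tau(x)\}\wedge\phi(x,c),\qquad
\Pi_A\phi(c)=\bigcap_{x\in X}\bigl(\{\tau(x)\}\Rightarrow\phi(x,c)\bigr).\]
For a condition $S$ on $X$, the predicate $[S]$ has value $\N$ where $S$ holds
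and $\emptyset$ elsewhere. Equality in $\Psi$ is $[x=x']$. We identify $\eff$
with $\Q_\Psi$ and its doctrine of subobjects with $\widehat\Psi$, as in
\cite{MPR}.

\begin{defi}
A \dfn{local operator} is a function $j\colon\pw\N\to\pw\N$ for which there are
partial recursive functions $\eta$ and $\beta$ such that, for all
$p,q\subseteq\N$,
\[n\in p\text{ implies }\eta(n)\in jp,\qquad
z\in jp\text{ and }k\in(p\Rightarrow jq)\text{ imply }\beta(z,k)\in jq.\]
It is \dfn{dense} if $j\emptyset=\emptyset$. We write $j\le j'$ if
$\bigcap_p(jp\Rightarrow j'p)\ne\emptyset$, and $j\cong j'$ if also $j'\le j$.
\end{defi}

These functions present the Lawvere--Tierney topologies on $\eff$, see
\cite{LvO}. Two derived operations will be used throughout. For $f$ partial
recursive let $f_*(z)\simeq\beta(z,\lambda n.\eta(f(n)))$. Then $f_*$ maps $jp$
into $jq$ \emph{whenever} $f$ maps $p$ into $q$. Also let
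\[[z,z']\simeq\beta(z,\lambda n.\beta(z',\lambda m.\eta\ple{n,m})).\]
This lies in $j(p\wedge p')$ whenever $z\in jp$ and $z'\in jp'$. In the same
way one computes $[z_0,\dots,z_{k-1}]\in j(p_0\times\dots\times p_{k-1})$ from
a sequence of numbers $z_i\in jp_i$.

The least dense local operator is $\id$. The greatest is $\neg\neg$, which
sends every non-empty set to $\N$. We shall need a result of Hyland and Pitts,
see \cite[Proposition~3.1]{LvO}:
\begin{equation}\label{HP}
\text{if $j$ is dense and }j\{0\}\cap j\{1\}\ne\emptyset,
\text{ then }j\cong\neg\neg.
\end{equation}

For $j$ dense, let $P_j(A)$ consist of the \dfn{closed} predicates in
$\Psi(A)$, those with $j\phi\le\phi$. The map $\phi\mapsto j\phi$ is the
\dfn{reflection} of $\Psi$ onto $P_j$. Thus $P_\id=\Psi$ and
$P_{\neg\neg}\cong\pw\Gamma$. The next proposition is essentially known
\cite{Menni,MPRq}; we prove it in the form we need.

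\begin{prop}\label{class}
Up to isomorphism over $\pass$, the comprehensive doctrines are the doctrines
$P_j$ with $j$ dense. The category $\Q_{P_j}$ is the quasitopos of the
$j$-separated objects of $\eff$, and $\widehat{P_j}$ is its doctrine of strong
subobjects. The categories $\Q_{P_j}$ and $\Q_{P_k}$ are equivalent if and only
if $j\cong k$.
\end{prop}

\begin{proof}
Closed predicates are stable under reindexing, finite meets, implication and
$\Pi$. By density they include every $[S]$, in particular falsity and equality.
Joins and existential quantifiers are obtained by applying $j$ to those of
$\Psi$. Comprehensions are inherited from $\Psi$. So $P_j$ is comprehensive.

Let $P$ be comprehensive. By \cite[Proposition~2.3]{MPR} there are natural
transformations $L\colon\Psi\to P$ and $R\colon P\to\Psi$ which preserve finite
meets and equality and satisfy $LR=\id$ and $\id\le RL$; here
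$L[f]=\exists_f\top$. Let $\iota$ be the identity function, seen as a predicate
on $\nabla\pw\N$, and let $j$ represent $RL(\iota)$. Every predicate $\phi$ on
$A$ is the reindexing of $\iota$ along the arrow $\phi\colon A\to\nabla\pw\N$,
so $RL(\phi)=j\phi$. The inequality $\iota\le j\iota$ gives $\eta$. The
inequalities
\[jp\wedge(p\Rightarrow jq)\le j(p\wedge(p\Rightarrow jq))\le jjq\le jq\]
over $\nabla(\pw\N\times\pw\N)$ give $\beta$. The sentence $0=1$ is closed, so
$j$ is dense. Hence $P\cong P_j$.

The category $\Q_{P_j}$ is the full subcategory of $\Q_\Psi$ on the objects
whose equality is closed, which are the separated ones. The fibres of
$\widehat{P_j}$ consist of the closed subobjects. The separated objects form a
quasitopos whose strong monos are the closed ones \cite[\S A4.4]{Elephant}.

Finally, $\nabla$ is right adjoint to the global-section functor $\Gamma$ on
$\Q_{P_j}$, and $(X,\tau)$ is the pullback along $\nabla\tau$ of the unit
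$\N\to\nabla\N$ at the natural number object. An equivalence
$\Q_{P_j}\to\Q_{P_k}$ preserves all of this. So it fixes each partitioned
assembly up to an isomorphism compatible with global sections, and these
isomorphisms are natural because $\Gamma$ is faithful on $\pass$. The
equivalence also preserves strong subobjects, so $P_j\cong P_k$ over $\pass$.
Such an isomorphism commutes with the maps $[f]\mapsto\exists_f\top$. Hence
$\phi\le j\iota$ if and only if $\phi\le k\iota$, and $j\cong k$. The converse
is clear.
\end{proof}

From now on doctrines are counted up to isomorphism over $\pass$. By the
proposition, this is the same as counting their completions up to equivalence
of categories.

\section{Choice principles and Church's Thesis}\label{chp}

Let $T$ and $U$ be Kleene's functions for test and output.

\begin{defi}
Let $P$ be a weak hyperdoctrine on $\pass$, let $A$ be a partitioned assembly
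and let $D\subseteq\N$. We say that $\AC(A)$ holds in $P$ if
\[c:C\mid\forall_{a:A}\exists_{b:B}\,R(a,b,c)\vdash
\exists_{f:W}\forall_{a:A}\,R(a,\ev(f,a),c)\]
for all $B$, $C$ and $R\in P(A\times B\times C)$. We say that $\CT(D)$ holds in
$P$ if
\[c:C\mid\forall_{x:D}\exists_{n:\N}\,R(x,n,c)\vdash
\exists_{e:\N}\forall_{x:D}\exists_{y:\N}\,
\bigl(T(e,x,y)=1\wedge R(x,U(y),c)\bigr)\]
for all $C$ and $R\in P(D\times\N\times C)$. The \dfn{spectrum} of $P$ is
\[\Spec(P)=\{D\subseteq\N\mid\CT(D)\text{ holds in }P\}.\]
\end{defi}

The schema $(\CT)$ of \cite{MPR} is the case $C=1$ of $\CT(\N)$. The sentence
$(\TCT)$ is
$\forall_{f:W}\exists_e\forall_x\exists_y\,(T(e,x,y)=1\wedge U(y)=\ev(f,x))$.

\begin{rem}
Both $(\CT)$ and $(\TCT)$ hold in $P_j$ if and only if they hold in
$\widehat{P_j}$ \cite[Proposition~3.11]{MPR}. The same goes for $\CT(D)$.
Indeed, an instance in $\widehat{P_j}$ with parameters in $(C,\rho)$ is an
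instance in $P_j$ with parameters in $C$, and every instance in $P_j$ arises by
taking equality for $\rho$. So we can work in $P_j$ throughout.
\end{rem}

The following notion is the analogue for $j$ of the double negation shift.

\begin{defi}
A number $r$ is a \dfn{shift} for the local operator $j$ on $D\subseteq\N$ if
$r\in(\Pi_Djq\Rightarrow j\Pi_Dq)$ for every $q\colon D\to\pw\N$.
\end{defi}

\begin{prop}\label{crit}
Let $j$ be dense.
\begin{enumerate}\thmitem
\item $(\TCT)$ holds in $P_j$.
\item $\AC(A)$ holds in $P_j$ if and only if $\Pi_Aj\phi\le j\Pi_A\phi$ for all
$C$ and all $\phi\in\Psi(A\times C)$.
\item $\CT(D)$ holds in $P_j$ if and only if $\AC(D)$ does, if and only if $j$
has a shift on $D$.
\item $(\CT)$ holds in $P_j$ if and only if $\Pi_\N jq\ne\emptyset$ implies
$\Pi_\N q\ne\emptyset$ for every $q\colon\N\to\pw\N$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The sentence holds in $\Psi$ \cite[Proposition~4.8]{MPR}. Its value in
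$P_j$ is obtained by inserting $j$ before each $\Sigma$, and this can only
increase it.

(ii) and (iii). Both $\AC(A)$ and $\CT(D)$ hold in $\Psi$. For if $u$ realizes
the premiss, then $t=\lambda m.(u\cdot m)_0$ tracks a choice function and
$\lambda m.(u\cdot m)_1$ realizes that it is one. For $\CT(D)$ one takes $e=t$
and searches for $y$.

Suppose the inequality in (ii) holds. Then for closed $R$
\[\Pi_Aj\Sigma_BR\le j\Pi_A\Sigma_BR\le j\Sigma_W\Pi_AR(a,\ev(f,a),c),\]
which is $\AC(A)$ in $P_j$. When $A=D$ the same argument gives $\CT(D)$.

Conversely, given $\phi$, consider the closed predicate
$R(a,n,c)=[n\in\phi(a,c)]$ on $A\times\N\times C$. The premiss of either
principle is then $\Pi_Aj\phi$. The conclusion of $\AC(A)$ has the form
$j\Sigma_W\theta$, where $\theta((f,t),c)$ is non-empty only if
$t\in\Pi_A\phi(c)$. That of $\CT(D)$ has the form $j\Sigma_\N\theta$, where by
density $\theta(e,c)$ is non-empty only if $e\in\Pi_D\phi(c)$. In both cases
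the conclusion is below $j\Pi_A\phi$, and the inequality follows.

A shift on $D$ realizes the inequality for every $\phi$. The case
$C=\nabla((\pw\N)^D)$, $\phi(x,q)=q(x)$ of the inequality gives a shift.

(iv) The same argument with $C=1$ shows that $(\CT)$ amounts to
$\Pi_\N jq\le j\Pi_\N q$ in $\Psi(1)$ for all $q$. This says that the second
set is non-empty if the first is. By density the second is non-empty exactly
when $\Pi_\N q$ is.
\end{proof}

A diagonal argument shows that Church's Thesis on an infinite set entails a
uniformity principle.

\begin{lem}\label{unif}
Suppose that $j$ is dense and has a shift on an infinite set $D$.
\begin{enumerate}\thmitem
\item For every non-empty family $(p_i)$, if $\bigcap_ijp_i\ne\emptyset$ then
$\bigcap_ip_i\ne\emptyset$.
\item If $D=\N$, there is a partial recursive function $u$ which maps
$\bigcap_ijp_i$ into $j\bigcap_ip_i$ for every non-empty family $(p_i)$.
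\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ be the shift and let $D=\{x_0<x_1<\cdots\}$. Take for $q(x_e)$ a set
$p_i$ such that $e\cdot x_e\in p_i$ fails, if there is one, and any $p_i$
otherwise. Then $e\in\Pi_Dq$ implies $e\cdot x_e\in\bigcap_ip_i$. If
$z\in\bigcap_ijp_i$, then $r\cdot(\lambda x.z)\in j\Pi_Dq$, and (i) follows by
density. If $D=\N$ then $x_e=e$, and we take
$u(z)\simeq f_*(r\cdot(\lambda x.z))$ with $f(e)\simeq e\cdot e$.
\end{proof}

\begin{cor}\label{allchoice}
If $\CT(\N)$ holds in $P_j$, then $\AC(X,\tau)$ holds in $P_j$ if and only if
$\tau(X)\in\Spec(P_j)$. At most $\cont$ comprehensive doctrines satisfy
$\CT(\N)$.
\end{cor}

\begin{proof}
Let $A=(X,\tau)$ and $D=\tau(X)$. We have $\Pi_A\phi(c)=\Pi_Dq$, where
$q(n)=\bigcap_{\tau(x)=n}\phi(x,c)$. If $a\in\Pi_Aj\phi(c)$, then
$\lambda n.u(a\cdot n)\in\Pi_Djq$ by Lemma~\ref{unif}(ii). So a shift on $D$
gives the inequality of Proposition~\ref{crit}(ii). Conversely, that inequality
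for $\phi(x,q)=q(\tau(x))$ gives a shift on $D$.

For $z$ in $V=\bigcup_pjp$ let $g(z)=\bigcap\{p\mid z\in jp\}$, and put
$j'p=\{z\in V\mid g(z)\subseteq p\}$. Then $jp\subseteq j'p$, and
$\id_*\circ u$ maps $j'p$ into $jp$. So the partial function $g$ from $\N$ to
$\pw\N$ determines $j$ up to $\cong$, and there are only $\cont$ such
functions.
\end{proof}

The last step is Kihara's observation that an operator which preserves
intersections comes from a multi-valued oracle \cite{KiharaO}.

\section{Closed families}\label{cls}

A tree is a non-empty set of finite sequences closed under initial segments.
Through the coding, it is a subset of $\N$. We write $()$ for its root, and
$wx$ for the sequence $w$ extended by $x$.

\begin{defi}
Let $\DD$ be a family of subsets of $\N$. A \dfn{$\DD$-tree} is a well-founded
tree $\TT$ for which there are finitely many sets $D_1,\dots,D_m\in\DD$ and a
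partial recursive function $\kappa$ such that
\[\kappa(w)\in\{1,\dots,m\}\quad\text{and}\quad
\{x\mid wx\in\TT\}=D_{\kappa(w)}\qquad\text{for all }w\in\TT.\]
The family $\DD$ is \dfn{closed} if it contains $\emptyset$, $\{0,1\}$, every
$\DD$-tree, and every $Y\subseteq\N$ which is a retract in $\pass$ of a member
of $\DD$.
\end{defi}

Every countable family generates a countable closed family. By K\"onig's lemma,
the least closed family is that of the finite sets.

\begin{prop}\label{closed}
The spectrum of a comprehensive doctrine is closed.
\end{prop}

\begin{proof}
We use Proposition~\ref{crit}(iii). A shift on $\emptyset$ is
$\lambda a.\eta(0)$. A shift on $\{0,1\}$ is
$\lambda a.f_*[a\cdot0,a\cdot1]$, where $f(k)=\lambda x.(k)_x$.

Let $r$ be a shift on $D$, and let $s\colon Y\to D$ and $\rho\colon D\to Y$ be
arrows with $\rho s=\id$. If $a\in\Pi_Yjq$, then
$r\cdot(\lambda x.a\cdot\rho(x))\in j\Pi_D(q\rho)$. The function
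$f(i)=\lambda y.i\cdot s(y)$ maps $\Pi_D(q\rho)$ into $\Pi_Yq$, so applying
$f_*$ gives a shift on $Y$.

Let $\TT$ and $\kappa$ be as in the definition, with shifts $r_1,\dots,r_m$ on
$D_1,\dots,D_m$. Let $f_w\ple{n,i}$ be an index of the function which sends $w$
to $n$, and each sequence $v$ beginning with $wx$ to $(i\cdot x)\cdot v$. By
the recursion theorem there is a partial recursive $F$ such that
\[F(a,w)\simeq(f_w)_*\bigl[a\cdot w,\ r_{\kappa(w)}\cdot(\lambda x.F(a,wx))\bigr].\]
Let $a\in\Pi_\TT jq$, and let $\TT_w$ be the set of nodes which extend $w$,
including $w$. By well-founded induction, $F(a,w)\in j\Pi_{\TT_w}q$ for all
$w\in\TT$. So $\lambda a.F(a,())$ is a shift on $\TT$.
\end{proof}

Hence $\Spec(\pw\Gamma)$ consists exactly of the finite sets, because
$\neg\neg$ does not satisfy the conclusion of Lemma~\ref{unif}(i).

In the presence of $\N$, closure takes a simpler form. Recall Skordev's
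\dfn{partial conjunctive reducibility}: $Y\lpc D$ if there is a partial
recursive $f$ such that $y\in Y$ exactly when $f(y)$ is defined and is a finite
sequence of elements of $D$. A \dfn{pc-ideal} is a non-empty family which is
downward closed for $\lpc$ and closed under the join
$D\oplus D'=\{2x\mid x\in D\}\cup\{2x+1\mid x\in D'\}$.

\begin{prop}\label{ideal}
The closed families which contain $\N$ are exactly the pc-ideals.
\end{prop}

\begin{proof}
A pc-ideal contains all r.e.\ sets. If $s,\rho$ exhibit $Y$ as a retract of
$D$, then $y\in Y$ if and only if $\rho(s(y))=y$ and $s(y)\in D$. So
$Y\lpc D$. A sequence $(x_1,\dots,x_n)$ lies in a $\DD$-tree $\TT$ if and only
if, for each $l<n$, the value $k=\kappa(x_1,\dots,x_l)$ is defined in
$\{1,\dots,m\}$ and $x_{l+1}\in D_k$. So $\TT\lpc D_1\oplus\dots\oplus D_m$.
Hence pc-ideals are closed.

Let $\DD$ be closed and contain $\N$, and let $D,D'\in\DD$. The set
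$D\oplus D'$ is empty or a retract of the tree which branches first over
$\{0,1\}$, and then over $D$ and $D'$ respectively. Now let $Y\lpc D$ by means
of $f$, and let $y_0\in Y$. Consider the tree which first branches over all
pairs $\ple{y,t}$. If $f(y)$ converges within $t$ steps to a sequence of length
$n$, the tree then branches $n$ times over $D$; otherwise it stops. This is a
$\DD$-tree. Send a node to $y$ if it consists of such a convergent pair
$\ple{y,t}$ followed by $f(y)$, and send all other nodes to $y_0$. This is a
retraction onto $Y$, whose section computes $f(y)$ and its running time.
\end{proof}

The remaining constraint on a spectrum concerns its size.

\begin{thm}\label{countable}
If $j$ is dense and $\Spec(P_j)$ is uncountable, then $j\cong\id$.
\end{thm}

\begin{proof}
The spectrum contains an infinite set, so Lemma~\ref{unif}(i) applies. Also,
some number $r$ is a shift on two different sets $D$ and $D'$. Say
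$x_0\in D'\setminus D$. Write $p^\circ=\{i\mid i\cdot0\in p\}$. Let $a_n$ be an
index with $a_n\cdot x_0\simeq n\cdot0$ and $a_n\cdot x=\eta(0)$ for
$x\ne x_0$. Let $f$ be the total function $f(i)=\lambda v.i\cdot x_0$, and put
$H(n)\simeq f_*(r\cdot a_n)$. Then:
\begin{itemize}
\item[(a)] $H(n)$ is defined and lies in $j\N$ for \emph{every} $n$;
\item[(b)] if $n\cdot0\in jp$, then $H(n)\in j(p^\circ)$.
\end{itemize}
For (a), use that $r$ is a shift on $D$, with $q$ constantly $\N$. For (b), use
that it is a shift on $D'$, with $q(x_0)=p$ and $q(x)=\N$ elsewhere.

By the recursion theorem there is a total recursive function $m$ such that
\[m(k)\cdot0\simeq[H(k),H(m(k+1))].\]
Fix a pair $(n,p)$ with $n\cdot0\in jp$, and put
\[S_n=(p^\circ\wedge\N)^\circ,\qquad
S_k=(\N\wedge S_{k+1})^\circ\quad\text{for }k<n.\]
By (a) and (b), $m(n)\cdot0\in j(p^\circ\wedge\N)$, so $H(m(n))\in jS_n$. If
$k<n$ and $H(m(k+1))\in jS_{k+1}$, then $m(k)\cdot0\in j(\N\wedge S_{k+1})$ by
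(a), so $H(m(k))\in jS_k$ by (b). Hence $H(m(0))\in jS_0$.

The number $H(m(0))$ does not depend on $(n,p)$. By Lemma~\ref{unif}(i), one
number $i_0$ lies in the set $S_0$ of every such pair. Define
$i_{k+1}\simeq(i_k\cdot0)_1$. Whenever $n\cdot0\in jp$ we have $i_k\in S_k$ for
all $k\le n$, and therefore $(i_n\cdot0)_0\cdot0\in p$. Taking
$n=\lambda v.z$, we obtain one partial recursive function of $z$ which maps
$jp$ into $p$ for every $p$.
\end{proof}

\section{Doctrines with a prescribed spectrum}\label{pre}

Fix a countable closed family $\DD$. We shall add to the identity operator a
shift on each member of $\DD$, together with some tests which rule out all
other shifts. Each addition can be used only by quoting its key, and the keys
are hidden as in \cite{KN}. The difficulty is that there are uncountably many
sets to exclude in countably many steps. So we arrange that each number $r$ can
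be a shift on at most one set, and that this set belongs to $\DD$.

A \dfn{test} is a pair $(g,c)$, where $g$ is a partial function from $\N$ to
$\pw\N$ and $c$ is a number which lies in $g(y)$ for all $y\in\dom g$. The
\dfn{trivial} test has $g(y)=\N$ for all $y$, and $c=0$. A \dfn{table} $G$ is a
partial function on $\N$ each of whose values is either a member of $\DD$ or a
test. Define the sets $J_Gp$, for all $p$ at once, by the following inductive
rules, in the manner of \cite{Pitts}.
\begin{itemize}
\item[(R0)] If $n\in p$, then $\ple{0,n}\in J_Gp$.
\item[(R1)] If $z\in J_Gq$ and $k\cdot n\in J_Gp$ for all $n\in q$, then
$\ple{1,z,k}\in J_Gp$.
\item[(R2)] If $G(d)=(g,c)$, $y\in\dom g$ and $g(y)\subseteq p$, then
$\ple{2,d,y}\in J_Gp$.
\item[(R3)] If $G(d)=D$, $a\cdot x\in J_Gq(x)$ for all $x\in D$, and
$\Pi_Dq\subseteq p$, then $\ple{3,d,a}\in J_Gp$.
\end{itemize}
Here $\ple{i,x,y}$ stands for $\ple{i,\ple{x,y}}$, and we call $d$ the
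\dfn{key} of $\ple{2,d,y}$ and of $\ple{3,d,a}$. By (R0) and (R1), $J_G$ is a
local operator. By (R3), it has a shift on every set which is a value of $G$.

Let $F$ be a finite table and let $b\notin\dom F$. By the recursion theorem
there is a partial recursive function $E=E_{F,b}$, of a number and a finite
sequence, such that
\begin{align*}
E(\ple{0,n},w)&=n,\\
E(\ple{1,z,k},w)&\simeq E(k\cdot E(z,w0),\,w1),\\
E(\ple{2,d,y},w)&=\begin{cases}c&\text{if }F(d)=(g,c),\\
w&\text{if }d=b,\end{cases}\\
E(\ple{3,d,a},w)&=\lambda x.E(a\cdot x,\,wx),
\end{align*}
and which is undefined in all other cases. Note that a question with key $b$ is
answered by the position at which it is asked.

The \dfn{run} of a number $z$ for $(F,b)$ is the labelled tree generated as
follows. The root has label $z$. A node $w$ with label $\ple{1,z',k}$ has a
child $w0$ with label $z'$ and a child $w1$ with label $k\cdot E(z',w0)$. A
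node $w$ with label $\ple{3,d,a}$, where $F(d)=D\in\DD$, has a child $wx$ with
label $a\cdot x$ for each $x\in D$. A child whose label would be undefined is
omitted, and there are no other nodes. The label of a node is a partial
recursive function of the node.

A node is \dfn{foreign} if its label has a key outside $\dom F\cup\{b\}$. A
table $G$ \dfn{fits} the run if $G$ extends $F$, the value $G(b)$ is a test
$(g,c)$, and $w\in g(y)$ whenever $w$ is a node with label $\ple{2,b,y}$ and
$y\in\dom g$.

\begin{lem}\label{run}
Consider the run of $z$ for $(F,b)$.
\begin{enumerate}\thmitem
\item Suppose it has a foreign node. Then there is $u\notin\dom F\cup\{b\}$
such that $z\notin\bigcup_pJ_Gp$ for every fitting table $G$ with
$u\notin\dom G$.
\item Suppose it has no foreign node. Let $G$ be a fitting table with
$G(b)=(g,c)$, and let $z\in J_Gp$. Then the run is a $\DD$-tree,
$E(z,())\in p$, and $y\in\dom g$ for each of its labels $\ple{2,b,y}$.
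\end{enumerate}
\end{lem}

\begin{proof}
Call a node \emph{bad} if it is foreign or has a foreign descendant. The
\emph{descent} from a bad node passes repeatedly to the least bad child. It is
either infinite or it stops at a foreign node, and it does not depend on $G$.

Fix a fitting $G$ with $G(b)=(g,c)$. We show, by induction on the derivation of
$z'\in J_Gp$, that every node $w$ with label $z'$ satisfies the following.
\begin{itemize}
\item[(a)] If $w$ is bad, the descent from $w$ stops at a node whose key is in
$\dom G$.
\item[(b)] If $w$ is not bad, then $E(z',w)\in p$. Moreover the subtree at $w$
is well-founded, no child is omitted in it, and $y\in\dom g$ for each of its
labels $\ple{2,b,y}$.
\end{itemize}
If $w$ is foreign, the last rule is (R2) or (R3), and both require the key to
be in $\dom G$. So assume that $w$ is not foreign.

Case (R0) is clear. In case (R2) the node is a leaf, and $y$ is in the domain
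of the test $G(d)$. The number $E(z',w)$ lies in the value of that test at $y$,
hence in $p$. This holds by the definition of a test if $d\in\dom F$, and
because $G$ fits if $d=b$.

In case (R3) we have $d\in\dom F$, since $G(b)$ is a test. All the children
$wx$ with $x\in D$ are present, and the induction hypothesis applies to their
labels. If one of them is bad we get (a). Otherwise $E(a\cdot x,wx)\in q(x)$
for all $x\in D$, so $E(z',w)\in\Pi_Dq\subseteq p$ and we get (b).

In case (R1) let $z'=\ple{1,z'',k}$ with $z''\in J_Gq$. The induction
hypothesis applies to $w0$. If $w0$ is bad, the descent goes there and we get
(a). Otherwise $E(z'',w0)\in q$. So $w1$ is present and the induction
hypothesis applies to its label. Now $w$ is bad exactly when $w1$ is, and the
claim for $w$ follows from those for its two children.

Part (ii) is (b) at the root. Indeed, the set over which a node branches is
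$\emptyset$, $\{0,1\}$ or a value of $F$, and its label tells which. For (i),
let $u$ be the key at which the descent from the root stops, or any number
outside $\dom F\cup\{b\}$ if the descent is infinite. Then apply (a).
\end{proof}

\begin{prop}\label{build}
There are dense local operators $J^\sigma$, for $\sigma\in\{0,1\}^\N$, such
that
\begin{enumerate}\thmitem
\item $\Spec(P_{J^\sigma})=\DD$ and $(\CT)$ holds in $P_{J^\sigma}$;
\item if $k$ is a local operator with $k\{0\}\cap k\{1\}=\emptyset$, then
$J^\sigma\le k$ for only countably many $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
We build a table $G$ in $\omega$ steps and put $J^\sigma=J_G$. At each step we
have a finite table $F$ and a finite set of \emph{forbidden} numbers, which
will never enter $\dom G$. A number is \emph{fresh} if it is neither forbidden
nor in $\dom F$. Each step carries out one of the countably many tasks below.
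We list them so that the tasks $B_n$ come in increasing order and $S_r$
precedes every $S_{r,y}$. All choices are made by a fixed rule. So the
construction before $B_n$ depends only on $\sigma(0),\dots,\sigma(n-1)$.

\smallskip\noindent
\emph{Task $A_D$, for $D\in\DD$.} Assign $D$ to a fresh number. Then $J_G$ has
a shift on $D$.

\smallskip\noindent
\emph{Task $B_n$.} Assign to the least fresh number the test $(g,\sigma(n))$
with $\dom g=\{0\}$ and $g(0)=\{\sigma(n)\}$.

\smallskip\noindent
\emph{Task $C_a$.} Take a fresh $b$, and consider the runs for $(F,b)$ of those
numbers $a\cdot x$ which are defined. If one has a foreign node, forbid the
number $u$ which Lemma~\ref{run}(i) gives for it. In any case assign the
trivial test to $b$, so that $G$ fits all these runs.

Suppose that in the end $a\in\Pi_\N J_Gq$. Then none of the runs had a foreign
node. By Lemma~\ref{run}(ii), $\lambda x.E(a\cdot x,())\in\Pi_\N q$.

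\smallskip\noindent
\emph{Task $S_r$.} For each fresh $b$ let
$z_b\simeq r\cdot(\lambda y.\ple{2,b,y})$. Let $\TT_b$ be the run of $z_b$ for
$(F,b)$, and let $i_b\simeq E_{F,b}(z_b,())$. Whatever the final table $G$ is,
(R2) gives:
\begin{equation}\label{star}
\parbox{.85\textwidth}{if $r$ is a shift for $J_G$ on $Y$, and $G(b)=(g,c)$
with $Y\subseteq\dom g$, then $z_b$ is defined and lies in $J_G\Pi_Yg$.}
\end{equation}

\emph{Case 1.} For some fresh $b$, either $z_b$ or $i_b$ is undefined, or
$\TT_b$ has a foreign node, or $\TT_b$ is not a $\DD$-tree. Assign the trivial
test to $b$. If there is a foreign node, also forbid the number $u$ of
Lemma~\ref{run}(i). By \eqref{star} and Lemma~\ref{run}, $r$ is a shift for
$J_G$ on no set.

Suppose that Case 1 fails. For each fresh $b$ put
\begin{align*}
I_b&=\{y\mid\text{some node of $\TT_b$ has label }\ple{2,b,y}\},\\
Z_b&=\{y\mid i_b\cdot y\text{ is defined and is a node of $\TT_b$ with label }
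\ple{2,b,y}\}.
\end{align*}
So $Z_b\subseteq I_b$. We have two kinds of test at our disposal. In the
following, $G$ is any table extending $F$, and $Y$ is any set on which $r$ is a
shift for $J_G$.
\begin{itemize}
\item For $y\in I_b$, the test $\mathrm{In}(b,y)$ has domain
$\N\setminus\{y\}$, all values $\N$, and $c=0$. \emph{If
$G(b)=\mathrm{In}(b,y)$, then $y\in Y$.} For $G$ fits $\TT_b$, and if
$y\notin Y$ then \eqref{star} applies. Lemma~\ref{run}(ii) would then put $y$
in the domain of the test.
\item For $y\notin Z_b$, the test $\mathrm{Out}(b,y)=(g,c)$ has domain $\N$ and
all values $\N$, except that $i_b\cdot y$, if defined, is removed from $g(y)$.
Take $c=\min g(y)$. \emph{If $G(b)=\mathrm{Out}(b,y)$, then $y\notin Y$.} For
$G$ fits $\TT_b$, because $y\notin Z_b$. So $i_b\in\Pi_Yg$ by \eqref{star} and
Lemma~\ref{run}(ii), whereas $i_b\cdot y\in g(y)$ fails.
\end{itemize}

\emph{Case 2.} There are distinct fresh $b,b'$ and some
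$y\in I_b\setminus Z_{b'}$. Assign $\mathrm{In}(b,y)$ to $b$ and
$\mathrm{Out}(b',y)$ to $b'$. Again $r$ is a shift on no set.

\emph{Case 3.} Otherwise
$I_b\subseteq Z_{b'}\subseteq I_{b'}\subseteq Z_b\subseteq I_b$ for all
distinct fresh $b,b'$. So all these sets are equal to one set $Z$. We leave the
table as it is, and observe that $Z\in\DD$. This is clear if $Z$ is empty. If
not, fix a fresh $b$. Send each node of $\TT_b$ with label $\ple{2,b,y}$ to
$y$, and all other nodes to a fixed element of $Z$. This is an arrow
$\TT_b\to Z$, since $I_b=Z$. It has the section $y\mapsto i_b\cdot y$, since
$Z_b=Z$. So $Z$ is a retract of a $\DD$-tree.

\smallskip\noindent
\emph{Task $S_{r,y}$.} Do nothing unless $S_r$ ended in Case 3. In that case
take a number $b$ which is fresh now. It was also fresh at the time of $S_r$,
so the tests defined then are available. Assign $\mathrm{In}(b,y)$ to $b$ if
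$y\in Z$, and $\mathrm{Out}(b,y)$ if $y\notin Z$. Together, the tasks $S_{r,y}$
ensure that $r$ is a shift for $J_G$ on no set other than $Z$.

\smallskip
It follows that $J_G$ has a shift exactly on the members of $\DD$. It is dense:
if $z\in J_G\emptyset$, then $\lambda a.\ple{1,z,0}$ would be a shift on every
set, but $\DD$ is countable. Now (i) follows from
Proposition~\ref{crit}(iii),(iv) and the tasks $C_a$.

For (ii), suppose that one number $e$ witnesses both $J^\sigma\le k$ and
$J^{\sigma'}\le k$, and that $\sigma$ and $\sigma'$ first differ at $n$. The
two constructions use the same key $d$ for $B_n$. So
$e\cdot\ple{2,d,0}\in k\{0\}\cap k\{1\}$, which is impossible.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
A family $\DD$ of subsets of $\N$ is the spectrum of a comprehensive doctrine
on $\pass$ if and only if either $\DD=\pw\N$, or $\DD$ is countable and closed.
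Moreover:
\begin{enumerate}\thmitem
\item $\pw\N$ is the spectrum of $\Psi$ only.
\item Every countable closed family is the spectrum of at least $\cont$
comprehensive doctrines which satisfy $(\CT)$.
\item The spectra of the comprehensive doctrines other than $\Psi$ which
satisfy $\CT(\N)$ are exactly the countable pc-ideals. Each is the spectrum of
exactly $\cont$ comprehensive doctrines.
\end{enumerate}
\end{thm}

\begin{proof}
The identity operator has a shift on every set. So necessity and (i) follow
from Propositions~\ref{class} and~\ref{closed} and Theorem~\ref{countable}.
Sufficiency is Proposition~\ref{build}(i).

The operator $\neg\neg$ fails the condition in Proposition~\ref{crit}(iv): take
$q(x)=\{h(x)\}$ with $h$ not recursive. So no $J^\sigma$ is equivalent to
$\neg\neg$, and $J^\sigma\{0\}\cap J^\sigma\{1\}=\emptyset$ by \eqref{HP}. By
Proposition~\ref{build}(ii), each $J^\sigma$ is equivalent to $J^{\sigma'}$ for
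only countably many $\sigma'$. This proves (ii). Part (iii) follows with
Proposition~\ref{ideal} and Corollary~\ref{allchoice}.
\end{proof}

\begin{exas}
(a) The principles $\CT(\N)$ and $\CT(D)$ together entail $\CT(Y)$ in all
comprehensive doctrines if and only if $Y\lpc D$.

\noindent(b) For each $n\ge1$ the $\Sigma^0_n$ sets form a spectrum. For $n=1$,
Church's Thesis holds on $\N$ and fails on the complement of the halting set.

\noindent(c) The principle $\CT(D)$ entails $\CT(\N)$ in all comprehensive
doctrines if and only if $D$ has an infinite r.e.\ subset. If it has one, then
it has an infinite recursive subset, and $\N$ is a retract of $D$. On the other
hand, the sets with no infinite r.e.\ subset form a closed family. This is
because sections are injective, and an infinite well-founded r.e.\ tree has a
node with an infinite r.e.\ set of children.
\end{exas}

\begin{rem}
Comprehension is needed for countability. Let $\DD$ be a closed family of any
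size. For each countable closed $\DD'\subseteq\DD$ choose a comprehensive
doctrine with spectrum $\DD'$. Take their fibrewise ultraproduct along an
ultrafilter which contains $\{\DD'\mid D\in\DD'\}$ for every $D\in\DD$. By
\L o\'s's theorem this is a weak hyperdoctrine with comprehensive diagonals,
and it satisfies $\CT(D)$ for $D\in\DD$. For $D\notin\DD$, the single instance
$R(x,n,q)=[n\in q(x)]$ fails in every factor. So the spectrum is $\DD$.
\end{rem}

By Theorem~\ref{main}(ii), the parameter-free schema puts no constraint on the
spectrum. It also holds in more doctrines than $\CT(\N)$ does.

\begin{thm}\label{count}
Exactly $2^\cont$ comprehensive doctrines satisfy $(\CT)$, and exactly $\cont$
satisfy $\CT(\N)$.
\end{thm}

\begin{proof}
The second count follows from Corollary~\ref{allchoice} and Theorem~\ref{main}.
There are only $2^\cont$ functions $\pw\N\to\pw\N$, so it remains to give the
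lower bound in the first.

For an ultrafilter $\UU$ on $\N$, let $k_\UU p$ be the least set which contains
$\ple{0,n}$ for $n\in p$, and contains $\ple{1,a}$ whenever
$\{x\mid a\cdot x\in k_\UU p\}\in\UU$. This is one of the basic local operators
of \cite{LvO}; the function $\beta$ is given by
$\beta(\ple{0,n},e)\simeq e\cdot n$ and
$\beta(\ple{1,a},e)=\ple{1,\lambda x.\beta(a\cdot x,e)}$. By induction on its
definition, $k_\UU$ preserves $\emptyset$, binary intersections and binary
unions.

Take the operators $J^\sigma$ for any countable closed $\DD$. By
Proposition~\ref{build}(ii), each of the $2^\cont$ ultrafilters belongs to one
of the $\cont$ sets $\Omega_\sigma=\{\VV\mid J^\sigma\not\le k_\VV\}$. The
cofinality of $2^\cont$ exceeds $\cont$, so some $\Omega_\sigma$ has size
$2^\cont$. Put $J=J^\sigma$ and $j_\UU p=Jp\wedge k_\UU p$. This is a dense
local operator below $J$, so it inherits the condition in
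Proposition~\ref{crit}(iv). It now suffices to show that, for
$\VV\in\Omega_\sigma$, only countably many $\UU$ satisfy $j_\UU\le k_\VV$.

Let $e$ witness that inequality. With $f(n)=2n$, and $f_*$ taken for $J$, put
\[h(z)\simeq e\cdot\bigl\langle f_*(z),\ \ple{1,\lambda x.\ple{0,2x+1}}
\bigr\rangle.\]
Then $h(z)\in k_\VV(2p\cup(2M+1))$ whenever $z\in Jp$ and $M\in\UU$. If
$h(z)\in k_\VV(2p)$ held for all $p$ and all $z\in Jp$, we would have
$J\le k_\VV$. So it fails for some $z$ and $p$. For these,
$h(z)\in k_\VV(2M+1)$ for all $M\in\UU$, since $k_\VV$ preserves unions. Since
it preserves disjointness, $\UU=\{M\mid h(z)\in k_\VV(2M+1)\}$. So $\UU$ is
determined by $\VV$ and the number $h(z)$.
\end{proof}

\section{Kleene's realizability interpretation and implication}\label{kri}

For a formula $\phi$ of Heyting Arithmetic, let $\|\phi\|(x)$ be the set of
Kleene realizers of $\phi$ at the tuple $x$. The predicate $\|\phi\|$ is the
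interpretation of $\phi$ in $\Psi$ \cite[Proposition~5.1]{MPR}.

\begin{prop}\label{kleene}
If $\Spec(P_j)$ contains the arithmetical sets, then the interpretation of
$\phi$ in $P_j$ is $j\|\phi\|$.
\end{prop}

\begin{proof}
We use induction on $\phi$. The reflection preserves equality, finite meets,
finite joins and existential quantifiers. The inequalities
$j\Pi_\N\alpha\le\Pi_\N j\alpha$ and
$j(\alpha\Rightarrow\alpha')\le(j\alpha\Rightarrow j\alpha')$ always hold, and
a shift on $\N$ reverses the first.

To reverse the second for $\phi\to\psi$, let $r$ be a shift on the arithmetical
set $D=\{\ple{x,n}\mid n\in\|\phi\|(x)\}$. Suppose we are given $x$ and
$a\in(j\|\phi\|(x)\Rightarrow j\|\psi\|(x))$. Let $a'\cdot\ple{x',n}$ be
$a\cdot\eta(n)$ if $x'=x$, and $\eta(0)$ otherwise. Then $a'\in\Pi_Djq$, where
$q\ple{x',n}$ is $\|\psi\|(x)$ if $x'=x$ and $\N$ otherwise. With
$f(i)=\lambda n.i\cdot\ple{x,n}$ we get
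$f_*(r\cdot a')\in j(\|\phi\|(x)\Rightarrow\|\psi\|(x))$, recursively in $x$
and $a$.
\end{proof}

\begin{cor}\label{manykleene}
There are $\cont$ comprehensive doctrines whose completions satisfy $\CT(\N)$
and validate exactly the Kleene realizable sentences of arithmetic.
\end{cor}

\begin{proof}
The arithmetical sets form a countable pc-ideal. Apply Theorem~\ref{main} and
Proposition~\ref{kleene}. By density, $j\|\phi\|$ is non-empty exactly when
$\|\phi\|$ is.
\end{proof}

So the reflection preserves implications between arithmetical predicates in
many cases. Asking it to preserve all implications singles out the two
doctrines of \cite{MPR}. This is a converse to Glivenko's theorem; for the
logical role of operators which commute with implication see \cite{vdB}.

\begin{thm}\label{two}
The reflection of $\Psi$ onto a comprehensive doctrine $P$ preserves
implication if and only if $P$ is $\Psi$ or $\pw\Gamma$, that is, if and only
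if $\Q_P$ is equivalent to $\eff$ or to $\ass$.
\end{thm}

\begin{proof}
Double negation preserves implication in every Heyting algebra. For the
converse, let $P=P_j$ with $j\not\cong\id$, and suppose that the reflection
preserves implication. We show that $j\cong\neg\neg$.

Over $\nabla\pw\N$, the predicate $j(jp\Rightarrow p)$ is equivalent to
$jjp\Rightarrow jp$, which is true. So one number $z$ lies in
$j(jp\Rightarrow p)$ for all $p$. Put $h(a)\simeq(f_a)_*(z)$, where
$f_a(e)=\lambda x.e\cdot(a\cdot x)$. Then
\begin{equation}\label{imp}
h(a)\in j(q\Rightarrow p)\quad\text{whenever}\quad a\in(q\Rightarrow jp).
\end{equation}
Since $j\not\le\id$, every number $m$ is missing from some set
$jp\Rightarrow p$. So the number $o=\id_*(z)$ lies in $j(\N\setminus\{m\})$ for
all $m$.

Let $a\cdot k=[o,\dots,o]$, with $k$ entries. Given $k$, let $m_i$ be the
$i$-th entry of $i\cdot k$ if that is a sequence of length $k$, and $0$
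otherwise, for $i<k$. Put $p_k=\prod_{i<k}(\N\setminus\{m_i\})$. Then
$a\in(\{k\}\Rightarrow jp_k)$, while no $i<k$ lies in $\{k\}\Rightarrow p_k$.
By \eqref{imp}, the number $v=\id_*(h(a))$ satisfies
\[v\in j\{i\mid i\ge k\}\quad\text{for all }k.\]

Say that $e$ \emph{decides} $S\subseteq\N$ if $e\cdot x\in j\{\chi_S(x)\}$ for
all $x$. As in \cite{LvO}, the number $v$ allows us to decide every
arithmetical set. Recursive sets and complements present no difficulty. If $e$
decides $S$, then the projection $\{x\mid\exists y\,\ple{x,y}\in S\}$ is
decided by
\[\lambda x.\beta\bigl(v,\ \lambda i.\mathrm{max}_*
[e\cdot\ple{x,0},\dots,e\cdot\ple{x,i}]\bigr),\]
because the maximum has the correct value for all large $i$.

Let $\chi$ be the characteristic function of the halting set, and let $e$
decide that set. The sets $M_l=(\chi^{-1}(l)\Rightarrow\{l\})$, for $l=0,1$,
are arithmetical. They are disjoint, since a common element would compute
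$\chi$. By \eqref{imp}, $h(e)\in jM_0\cap jM_1$. If $e'$ decides $M_1$, then
$\beta(h(e),e')\in j\{0\}\cap j\{1\}$. So $j\cong\neg\neg$ by \eqref{HP}.
\end{proof}

\section{Conclusion}

The behaviour of Church's Thesis in $\eff$ and in $\ass$ gives the two extreme
cases of Theorem~\ref{main}. Among the completions of comprehensive doctrines
on $\pass$, Church's Thesis on any uncountable family of domains characterizes
$\eff$, and Church's Thesis on a countable family never does. The pair $\eff$,
$\ass$ is characterized by the preservation of implication.

Two questions are left open. We have not described the families of domains on
which the parameter-free schema can hold. Also, Theorem~\ref{countable} uses
that the realizers can be effectively listed, and we do not know for which
partial combinatory algebras its analogue for choice principles is true.

\end{document}
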